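# The Bernstein problem for zero mean curvature graphs of mixed type in Lorentz–Minkowski 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the entire $C^2$ zero mean curvature graphs in $\mathbb R^3_1$ that have a space-like point, over planes of every causal type. Each is real analytic, has connected space-like part, and has no degenerate light-like point. Over a time-like plane, only planes occur. Over space-like and light-like planes, we give formulas that produce exactly all the non-planar ones. As a consequence, an entire solution $t=f(x,y)$ with $\inf|\nabla f|<1$ and $\sup|\nabla f|<\sqrt2$ is affine, and $\sqrt2$ is sharp. These results answer questions of Akamine–Umehara–Yamada and Komatsu–Umehara.

## 1. Introduction

Let $\mathbb R^3_1$ have the metric $-dt^2+dx^2+dy^2$, and put $\xi=t-y$, $\eta=t+y$. A graph $t=f(x,y)$ has *zero mean curvature* (ZMC) if
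$$(1-f_y^2)f_{xx}+2f_xf_yf_{xy}+(1-f_x^2)f_{yy}=0. \tag{1}$$
A point is *space-like*, *time-like* or *light-like* according as $B=1-|\nabla f|^2$ is positive, negative or zero. Equation (1) is elliptic where $B>0$ and hyperbolic where $B<0$. A light-like point is *degenerate* if $dB=0$ there. Section 2 gives the definitions for general hypersurfaces.

Fix a vector $e\neq0$ and a real-linear surjection $\Pi:\mathbb R^3_1\to\mathbb C$ with kernel $\mathbb Re$. A $C^2$ surface $\Sigma$ is an *entire graph* if $\Pi|_\Sigma$ is a diffeomorphism onto $\mathbb C$. We write $X:\mathbb C\to\Sigma$ for the inverse and identify $\Sigma$ with $\mathbb C$. Up to isometry there are three types:
$$\text{S: } t=f(x,y),\qquad \text{T: } x=f(t,y),\qquad \text{L: } \eta=f(x,\xi).$$

### Previous results

Calabi [C] proved that entire space-like solutions of (1) are affine; see also Cheng–Yau [CY]. Akamine, Umehara and Yamada [AUY1] extended this to $C^3$ solutions with $|\nabla f|\le1$. They used the *line theorem*: a degenerate light-like point lies on a light-like segment of such points. This theorem is due to Klyachin [Kl] and was generalized by Umehara and Yamada [UY1, UY2]. Locally, degenerate points next to space-like points are plentiful [UY1], and they can fill a complete line [AUY2].

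Entire solutions without space-like points are not rigid, as $f=y+a(x)$ shows. We do not treat them; see [AU] for the time-like case.

For graphs of mixed type, the known results are mainly examples. Kobayashi [Ko] found $x\tanh y$ and $\log(\cosh x/\cosh y)$. Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada [F] introduced the *Kobayashi surfaces* and showed that an open subfamily extends to entire graphs. Komatsu and Umehara [KU] gave a periodic example outside this class and an example of type L. They also report two periodic families due to Kim and Ogata. The following questions were left open.

1. Can an entire ZMC graph of mixed type have a degenerate light-like point? This is [AUY1, Question 2], listed as unsolved in [KU].
2. Is there one of type T? [KU]
3. Are there further examples of type L? Is there a systematic construction for type S beyond Kobayashi surfaces, in particular of periodic examples? [KU]
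4. Does the line theorem hold for $C^2$ hypersurfaces? [UY2]

### New results

We answer all four questions.

**Theorem A (structure).** *Let $\Sigma$ be an entire $C^2$ ZMC graph that has a space-like point and is not a plane.*

1. *$\Sigma$ is real analytic and has no degenerate light-like point.*
2. *Its space-like set $\Omega\subset\mathbb C$ is connected and simply connected. The complement is the union of a non-empty, locally finite family of disjoint, closed, unbounded convex sets $K_j$. Over $\partial K_j$ lies a null curve $\sigma_j$. Over the interior of $K_j$, the surface is time-like and consists of the midpoints of the chords of $\sigma_j$.*
3. *$\Sigma$ is not of type T.*

In particular, $\Sigma$ is determined by its space-like part. For type S we describe that part by the following data, where $\mathbb D$ is the unit disc:

- a non-constant inner function $g$ on $\mathbb D$ whose singular set $Z_g$ has measure zero (here $Z_g$ is the set of boundary points across which $g$ does not continue holomorphically);
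- a non-decreasing function $\theta:\mathbb R\to\mathbb R$ with $\theta(s+2\pi)=\theta(s)+2\pi$;
- a constant $c>0$.

For $e^{is}\notin Z_g$, let $\varphi(s)$ be the unique number in $(\theta(s)-\frac\pi2,\theta(s)+\frac\pi2]$ for which $e^{i\varphi(s)}g(e^{is})$ is real. Define $h$ on $\mathbb D$ by
$$h'(z)=c\exp\left(\frac{i}{2\pi}\int_0^{2\pi}\frac{e^{is}+z}{e^{is}-z}\Big(\varphi(s)-s-\frac\pi2\Big)ds\right). \tag{2}$$

**Theorem B (type S).** *Suppose that*
$$h(z)\to\infty\quad\text{as } z\to z_0,\qquad\text{for every } z_0\in Z_g. \tag{$*$}$$
*Then*
$$(t,x,y)=\operatorname{Re}\int\big(2g,\ 1+g^2,\ -i(1-g^2)\big)\,dh \tag{3}$$
*parametrizes the space-like part of an entire solution of (1). Conversely, every non-affine entire $C^2$ solution with a space-like point arises in this way.*

Different functions $\theta$ may give the same surface. Condition $(*)$ is void when $g$ is a finite Blaschke product.

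For type L, let $S$ be a horizontal open strip or half-plane, and let $m$ be holomorphic on $S$ with $\operatorname{Im}m>0$. Let $\mu$ be its boundary measure on $\partial S$, that is, the weak limit of $\pi^{-1}\operatorname{Im}m\,ds$ along horizontal lines.

**Theorem C (type L).** *Suppose that*
$$\int_{|s-\zeta_0|<1}\log\frac1{|s-\zeta_0|}\,d\mu(s)=\infty\qquad\text{for every }\zeta_0\in\operatorname{supp}\mu. \tag{$**$}$$
*Then $(\xi,x,\eta)=\operatorname{Re}\int(1,m,m^2)\,d\zeta$ parametrizes the space-like part of an entire ZMC graph of type L. Conversely, every non-planar entire $C^2$ ZMC graph of type L with a space-like point arises in this way.*

Up to congruence, a *Kobayashi surface* of order $n\geq2$ is a surface (3) with
$$g=\lambda\prod_{l=1}^{n-1}\frac{z-b_l}{1-\bar b_lz},\qquad dh=c_0\,\frac{\prod_{l=1}^{n-1}(1-\bar b_lz)^2}{\prod_{j=1}^{2n}(z-z_j)}\,dz. \tag{4}$$
Here $|b_l|<1$ and $|\lambda|=|z_j|=1$, and $c_0\neq0$ is chosen so that $g\,dh$ is real on $\partial\mathbb D$. The points $z_j$, which may coincide, are its *ends*.

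**Theorem D (finite type and a sharp Bernstein theorem).**

1. *A Kobayashi surface extends to an entire solution of (1) if and only if $\arg g$ increases by at most $\pi$ between any two consecutive ends.*
2. *These extensions are exactly the non-affine entire solutions that have a space-like point and a finite number $N$ of time-like components.*
3. *Let $f$ be a non-affine entire $C^2$ solution with $\inf|\nabla f|<1$ and $L=\sup|\nabla f|<\infty$. Then $f$ is such an extension, $N\le\pi/\arcsin(1/L)$, and $L\ge\sqrt2$. If $L=\sqrt2$, then, up to a motion of the plane and an additive constant,*
$$f=a\log\frac{\cosh(x/a)}{\cosh(y/a)},\qquad a\neq0.$$

**Theorem E (the $C^2$ line theorem).** *In a smooth Lorentzian manifold of any dimension, every degenerate light-like point of a $C^2$ ZMC hypersurface is an interior point of a light-like geodesic segment consisting of such points.*

**Method.** We first show that each non-degenerate light-like curve bounds a convex time-like region. The conjugate of the space-like part is constant on that curve, so it extends over the region as a constant. This gives a globally defined expanding map that is conformal on the space-like part. The map is Lewy's transformation, which Nitsche [N] used to prove Bernstein's theorem.

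The local midpoint formula goes back to Gu [G]; see also [Kl, UY1]. The surjectivity argument in Proposition 7 follows Minty [M]. Close-to-convex functions also appear in work on Krust's theorem; see [AF].

## 2. Light-like points

Write a $C^2$ hypersurface $\Sigma$ locally as $\{\rho=0\}$, where $\rho=f(x_1,\dots,x_n)-x_0$ in suitable coordinates. Using the ambient metric, put
$$B=-\langle\nabla\rho,\nabla\rho\rangle,\qquad A=B\,\Box\rho+\operatorname{Hess}\rho(\nabla\rho,\nabla\rho).$$
The hypersurface is ZMC if $A=0$ on $\Sigma$. A point is light-like if $B=0$, and degenerate if also $d(B|_\Sigma)=0$. For $\rho=f(x,y)-t$ these are the notions of Section 1.

**Proof of Theorem E.** The vector field $Y=\nabla\rho-B\partial_0$ is $C^1$, and it is tangent to $\Sigma$ because $Y\rho=0$. On $\Sigma$,
$$YB=-2\operatorname{Hess}\rho(\nabla\rho,\nabla\rho)-B\,\partial_0B=aB,\qquad a=2\Box\rho-\partial_0B.$$
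The function $a$ is continuous. Hence the $C^1$ local flow $\mathcal F_s$ of $Y$ on $\Sigma$ satisfies
$$B\circ\mathcal F_s=B\cdot\exp\int_0^s a\circ\mathcal F_r\,dr.$$
The exponential factor is continuous and positive. So at a zero of $B$, the differential of the right side is a positive multiple of $d(B|_\Sigma)$. The flow therefore preserves the light-like set, and it preserves both degeneracy and non-degeneracy.

A light-like orbit has velocity $\nabla\rho$ and acceleration $\nabla_{\nabla\rho}\nabla\rho=-\frac12\nabla B$. On a degenerate orbit, $\nabla B$ is orthogonal to $\Sigma$ and hence parallel to $\nabla\rho$. Such an orbit is a reparametrized null geodesic. ∎

The proof also works when $A$ is a continuous multiple of $B$, which covers the class considered in [UY2].

From now on, $\Sigma\subset\mathbb R^3_1$ is an entire $C^2$ ZMC graph of any type. Near a light-like point it is also a graph $t=f(x,y)$, and $Y$ is the lift of $\nabla f$.

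A light-like orbit $\sigma$ is a $C^2$ curve with $\sigma'=(1,\nabla f)$ and $\sigma''=(0,-\frac12\nabla B)$. Its Euclidean speed is $\sqrt2$ and $\Sigma$ is closed, so it is defined on all of $\mathbb R$. It is proper and injective because $t$ is its parameter. There are two cases.

- A degenerate orbit is a complete straight line.
- On a non-degenerate orbit, which we call a *fold*, $\sigma''$ is non-zero and orthogonal to $\sigma'$. It is therefore tangent to $\Sigma$. It is transversal to $\sigma$ and points to the time-like side. Thus $\Pi\sigma$ has nowhere vanishing curvature.

## 3. The time-like part

**Lemma 1.** *Let $\gamma:\mathbb R\to\mathbb C$ be a proper, injective, regular $C^2$ curve with nowhere vanishing curvature, and let $K$ be the closed side towards which it bends.*

1. *$K$ is convex and contains no line.*
2. *The vectors $\gamma'(s),\gamma'(u)$ are independent for $s\neq u$. So the total turning $\tau$ is at most $\pi$, and the directions of rays in $K$ form a cone of opening $\pi-\tau$.*
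3. *The map $(s,u)\mapsto\frac12(\gamma(s)+\gamma(u))$ is a diffeomorphism from $\{s<u\}$ onto $\operatorname{int}K$.*

*Proof.* The set $K$ is closed, connected and locally convex, so it is convex by the Tietze–Nakajima theorem. Each tangent line meets $K$ in only one point. In particular $K$ is not a strip or half-plane, so it contains no line.

Since $K$ is unbounded, it contains a ray, and hence the parallel ray from each of its points. Two parallel tangents would force this ray to be parallel to them, which is impossible. The statement about the cone follows because $K$ is the intersection of its tangent half-planes.

The midpoint map is thus a local diffeomorphism into $\operatorname{int}K$. Two chords with the same midpoint would give an inscribed parallelogram. By Rolle's theorem, two disjoint arcs cut off by opposite sides would have parallel tangents. So the map is injective.

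For $p\in\operatorname{int}K$, the convex body $K\cap(2p-K)$ is compact. Its connected boundary is covered by the closed sets $\partial K$ and $2p-\partial K$, and by symmetry it meets both. These sets therefore intersect, so $p$ is the midpoint of a chord. ∎

**Lemma 2.** *Let $\sigma$ be a fold, and let $K$ be the convex set bounded by $\Pi\sigma$. Over $\operatorname{int}K$, the surface is time-like and is parametrized by $M(s,u)=\frac12(\sigma(s)+\sigma(u))$, $s<u$.*

*Proof.* Near a time-like point, let $V_\pm$ be the two null tangent fields with $dt(V_\pm)=1$. They are $C^1$. The ZMC condition says that $D_{V_-}V_+$ is tangent to $\Sigma$. This vector is also orthogonal to $V_+$ and annihilated by $dt$, so it vanishes. Likewise $D_{V_+}V_-=0$. The flows of $V_\pm$ therefore commute, and locally $\Sigma$ has the form
$$X_0+\alpha(a)+\beta(b),\qquad V_+=\alpha'(a),\quad V_-=\beta'(b),\quad \alpha(0)=\beta(0)=0. \tag{5}$$

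*Near the fold.* Near a point of $\sigma$, write $\Sigma$ as $t=f(x,y)$, with $\nabla f=|\nabla f|e^{i\vartheta}$ and $\vartheta\in C^1$. After a reflection we may assume that $\kappa=(\vartheta\circ\sigma)'>0$.

On the time-like side, the $xy$-components of $V_\pm$ are $e^{i(\vartheta\pm\delta)}$, where $\delta=\arccos(1/|\nabla f|)$. The equations $V_\mp(\vartheta\pm\delta)=0$ give $V_\pm\delta=\pm V_\pm\vartheta$. Moreover, $V_\pm\vartheta$ extends continuously to the fold with value $\kappa$. Hence the forward $V_-$-orbit and the backward $V_+$-orbit of a nearby time-like point reach the fold in time $O(\delta)$.

Define $C^1$ functions $s<u$ on this side by
$$\vartheta(\sigma(u))=\vartheta+\delta,\qquad \vartheta(\sigma(s))=\vartheta-\delta.$$
Then $V_+=\sigma'(u)$, $V_-=\sigma'(s)$ and $V_-u=V_+s=0$.

In a chart (5), $u$ depends only on $a$, so $V_+u$ is constant along $V_-$-orbits. But $V_+u=2V_+\vartheta/\kappa(u)$ tends to $2$ at the fold. Thus $V_+u=2$, and similarly $V_-s=2$. It follows that $M(s,u)-X$ has zero differential. It tends to zero at the fold, so it vanishes. By Lemma 1(3), $M(s,u)\in\Sigma$ for all $s<u$ in a neighbourhood of the diagonal.

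*Continuation.* Let $O$ be the interior of $\{s<u: M(s,u)\in\Sigma\}$, and suppose that $O\neq\{s<u\}$. Minimize $u-s$ over the points outside $O$ in a bounded triangle. This gives $(s_0,u_0)\notin O$ such that every other point with $s_0\le s<u\le u_0$ lies in $O$.

By continuity, $X_0=M(s_0,u_0)$ lies in $\Sigma$, and the tangent plane there contains the independent null vectors $\sigma'(u_0)$ and $\sigma'(s_0)$. So it is time-like. Take a chart (5) with $\alpha'(0)=\sigma'(u_0)$ and $\beta'(0)=\sigma'(s_0)$.

Uniqueness of orbits gives $M(s_0+2b,u_0)=X_0+\beta(b)$ for small $b\geq0$. Fix a small $b>0$. Since $(s_0+2b,u_0)\in O$, the curve $a\mapsto M(s_0+2b,u_0+2a)$ is a $V_+$-orbit for small $a$ of either sign. Hence
$$\alpha(a)=\tfrac12\big(\sigma(u_0+2a)-\sigma(u_0)\big)$$
near $0$. The symmetric argument determines $\beta$ near $0$. Thus $(s_0,u_0)\in O$, a contradiction. ∎

**Lemma 3.** *The convex sets $K_j$ of the distinct folds are pairwise disjoint and form a locally finite family in $\mathbb C$.*

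*Proof.* Distinct folds are disjoint, and the interiors of the $K_j$ are time-like. So for $i\ne j$ the set $K_i\cap K_j$ is both open and closed, and is therefore empty.

If local finiteness fails, there are points $p_j\in\partial K_j$, with distinct indices, that converge to a light-like point $p$. The direction of $\Pi Y$ is continuous on the light-like set. Choose $r>0$ so that it varies by less than $\pi/4$ on the light-like points within distance $2r$ of $p$.

For large $j$, consider a ray from $p_j$ that makes an angle less than $\pi/4$ with the inner normal of $K_j$. It cannot leave $K_j$ within distance $r$, because the inner normal at an exit point makes an angle of at least $\pi/2$ with the ray. So infinitely many $K_j$ contain sectors of a fixed area inside one bounded set. This contradicts disjointness. ∎

## 4. The space-like part

Extend $\Pi$ complex-linearly to $\mathbb C^3$. For a holomorphic map $\Phi$ into $\mathbb C^3$, define holomorphic functions $h,k$ by
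$$h=\tfrac12\Pi\Phi,\qquad \bar k=\tfrac12\Pi\bar\Phi.$$
Then $\Pi\operatorname{Re}\Phi=h+\bar k$ and $i\Pi\operatorname{Im}\Phi=h-\bar k$. A dot will denote the Euclidean scalar product in $\mathbb C$.

**Definition 4.** A domain $G\subsetneq\mathbb C$ is *regular* if it is simply connected and is the interior of a closed submanifold $\bar G\subset\mathbb C$ with real analytic boundary. A map $\Phi$ holomorphic near $\bar G$ is *admissible* if

- $\Phi'$ is null for the complexified metric;
- $h(w)=w$, and $|k'|<1$ in $G$;
- $d\Phi$ is real along $\partial G$.

**Lemma 5.** *Let $G$ be regular and let $F$ be holomorphic near $\bar G$. If $\operatorname{Re}F\geq0$ on $G$ and $\operatorname{Im}F$ is locally constant on $\partial G$, then $F$ is constant.*

*Proof.* The harmonic function $v=1+\operatorname{Re}F$ has zero normal derivative on $\partial G$. Test its equation with $\chi^2/v$, where $\chi$ is a compactly supported Lipschitz function. This gives
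$$\int_G\chi^2|\nabla\log v|^2\le4\int_{\mathbb C}|\nabla\chi|^2.$$
Take $\chi=1$ on $|w|\le R$ and $\chi=0$ on $|w|\geq R^2$, with $\chi$ affine in $\log|w|$ in between. The right side is $8\pi/\log R$, which tends to $0$. ∎

We also use the following observation. Suppose that $\Psi$ is holomorphic near $0$ and real on the real axis, and that $\Pi\Psi'(0)$ and $\Pi\Psi''(0)$ are independent over $\mathbb R$. Then
$$(a,b)\longmapsto\sum_{n\geq0}\frac{(-b)^n}{(2n)!}\Psi^{(2n)}(a) \tag{6}$$
parametrizes a real analytic graph near $(0,0)$. For $b\geq0$ it equals $\operatorname{Re}\Psi(a+i\sqrt b)$. For $b<0$ it is the midpoint of the two points $\Psi(a\pm\sqrt{-b})$.

**Proposition 6.** *Under the hypotheses of Theorem A, statements (1) and (2) of that theorem hold, and the space-like part is $\operatorname{Re}\Phi(G)$ for an admissible $\Phi$.*

*Proof.* **Step 1: the domain.** The degenerate set $Z\subset\mathbb C$ is a closed union of disjoint, hence parallel, lines. Let $W$ be a component of $\mathbb C\setminus Z$ that contains a space-like point. It is the plane, a half-plane or a strip. Put $\Omega=W\setminus\bigcup K_j$, the union being over the $K_j\subset W$.

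By Lemma 3, $\Omega$ is open. It is also connected: a segment between two of its points meets finitely many $K_j$, and can be diverted around each along a compact arc just outside $\partial K_j$. It has no light-like points, so it is space-like. Its complement is a union of unbounded connected sets, so it is simply connected.

By elliptic regularity, $X$ is real analytic on $\Omega$. Give $\Omega$ the conformal structure of the induced metric and the orientation of $\mathbb C$. Then $X=\operatorname{Re}\Phi$ for a holomorphic null map $\Phi$. The point of $\Omega$ itself is $p=h+\bar k$, and $|dk|<|dh|$.

**Step 2: $\operatorname{Im}\Phi$ extends continuously to each fold and is constant there.** Near a fold write $\Sigma$ as $t=f(x,y)$. The complex structure is
$$J=\pm B^{-1/2}R\,(I-\nabla f\otimes\nabla f),$$
where $R$ is the Euclidean rotation by $\pi/2$. Since $d\operatorname{Im}\Phi=-dX\circ J$, we get
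$$|d\operatorname{Im}\Phi|=O(B^{-1/2}),\qquad |d\operatorname{Im}\Phi(\nabla f)|=O(B^{1/2}).$$
We may use $B$ as one of two $C^1$ coordinates, so the first bound gives a continuous extension. Integrating the second bound along orbits of $\nabla f$ that converge to the fold shows that the extension is constant on it.

**Step 3: the Lewy map.** By Step 2, $\psi=h-\bar k$ has a constant boundary value $q_j$ on $\partial K_j$. Set $\psi=q_j$ on $K_j$. Then $\psi$ is continuous on $W$, and on $\Omega$
$$d\psi(v)\cdot v=|dh(v)|^2-|dk(v)|^2\geq0.$$
Integrating along segments in the convex set $W$ gives $(\psi(p)-\psi(p'))\cdot(p-p')\geq0$. Therefore
$$H(p)=\tfrac12\big(p+\psi(p)\big)$$
satisfies $|H(p)-H(p')|\geq\frac12|p-p'|$. It is a homeomorphism onto an open set. Its inverse $P$ is Lipschitz and so extends to the closure. On $\Omega$ we have $H=h$, so $H$ is conformal there.

**Step 4: $H(W)=\mathbb C$.** At a point that is not time-like, write $\Sigma$ locally as $t=f(x,y)$. Define the Gauss map $\nu$ by $\nabla f=2\bar\nu/(1+|\nu|^2)$ and $|\nu|\le1$. It is continuous. On $\Omega$ it has modulus less than $1$, and by the Weierstrass representation [Ko] it is holomorphic or antiholomorphic. On each degenerate line it is a unimodular constant.

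Suppose that $w_0\in\partial H(W)$. Then $P(w_0)$ lies on a boundary line of $W$, on which $\nu=\nu_0$, say. By Lemma 3, some neighbourhood of $P(w_0)$ meets no $K_j$ and no other boundary line of $W$.

On a small disc $U$ about $w_0$, consider the function equal to $\nu\circ P-\nu_0$ on $U\cap H(W)$ and to $0$ elsewhere. It is continuous, and its zero set is exactly $U\setminus H(W)$. After complex conjugation if necessary, it is holomorphic off its zero set. By Radó's theorem, a continuous function with this property is holomorphic.

Since $H(W)$ is simply connected, $w_0$ is not an isolated zero. So the function vanishes identically, which contradicts $w_0\in\partial H(W)$. Hence $H(W)=\mathbb C$.

If $W$ contained no $K_j$, then $\nu$ would be constant by Liouville's theorem. Then $\Omega$ could have no light-like boundary point, and $\Sigma$ would be a plane. Thus the family of the $K_j$ is non-empty, and
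$$G:=H(\Omega)=\mathbb C\setminus\bigcup\tfrac12(K_j+q_j)$$
is the complement of a locally finite union of disjoint convex sets with $C^2$ boundary. From now on we regard $\Phi$ as a function on $G$.

**Step 5: analyticity.** Let $\chi$ map an upper half-disc conformally onto a one-sided Jordan neighbourhood of a point of $\partial G$. By Carathéodory's theorem, we may arrange that $\chi$ extends homeomorphically and takes the diameter onto an arc of $\partial G$ through that point.

By Step 2 and Schwarz reflection, $\Phi\circ\chi$ extends holomorphically across the diameter. Hence so does $\chi=\frac12\Pi(\Phi\circ\chi)$. Also $\chi'\neq0$ on the diameter. Indeed, near a zero of $\chi'$ the image would contain a sector of opening greater than $\pi$, whereas it lies on one side of a $C^1$ curve. Thus $G$ is regular and $\Phi$ is admissible.

Subtract an imaginary constant from $\Phi\circ\chi$ to obtain a map $\Psi$ that is real on the diameter. There it is a regular analytic parametrization of the fold. By Lemma 2, the graph (6) lies in $\Sigma$. So $\Sigma$ is analytic near each fold in $W$. By Lemma 2 again, it is analytic over all of $W$.

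**Step 6: there are no degenerate points.** If $W\neq\mathbb C$, some non-constant real affine function $\ell$ is positive on $W$. Let $F$ be the complexification of $\ell\circ\Pi$, composed with $\Phi$. By Lemma 5, $F$ is constant. Then $\ell$ is constant on the open set $\Omega$, which is absurd. So $W=\mathbb C$ and $Z=\emptyset$. ∎

**Proof of Theorem A.** Only (3) remains. Suppose that $e=\partial_x$, and write the components of $\Phi$ as superscripts. Nullity reads $(d\Phi^x)^2=d\Phi^\xi d\Phi^\eta$. Put $m=d\Phi^x/d\Phi^\xi$.

In $G$ the functions $\xi,\eta$ are coordinates. So $d\Phi^\xi\neq0$ and $m^2=d\Phi^\eta/d\Phi^\xi$ is not real. Hence $\operatorname{Re}m$ has a constant sign.

On a fold, the tangent plane $(\sigma')^\perp$ does not contain $e$. So $dx(\sigma')\neq0$, and therefore $d\xi(\sigma')\neq0$. Thus $m$ is holomorphic near $\bar G$ and real on $\partial G\ne\emptyset$. Lemma 5, applied to $\pm m$, makes $m$ a real constant. This is a contradiction. ∎

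The converse of Proposition 6 needs no further hypothesis.

**Proposition 7.** *If $\Phi$ is admissible, then $\operatorname{Re}\Phi$ maps $G$ bijectively onto the space-like part of an entire real analytic ZMC graph.*

*Proof.* Let $T$ be the unit tangent of $\partial G$, oriented with $G$ on the left. Along $\partial G$ we have $d\bar k=dw$, so $k'=\bar T^2$. Since $|k'|<1$ inside, Hopf's lemma for $\log|k'|$ shows that $\arg k'$ has positive derivative along $\partial G$. Thus $\partial G$ bends away from $G$ with non-zero curvature.

No boundary component is closed, because the simply connected domain $G$ would then be its inside. By Lemma 1, $\mathbb C\setminus G$ is a locally finite disjoint union of closed convex sets $\tilde K_j$, one for each boundary component.

On $\partial\tilde K_j$ we have $\bar k=w-q_j$ for a constant $q_j$. Extend $\bar k$ over $\tilde K_j$ by this formula. This gives a $1$-Lipschitz map $\Lambda:\mathbb C\to\mathbb C$. Put $Q(w)=w+\Lambda(w)$, so that $Q=\Pi\operatorname{Re}\Phi$ on $\bar G$. Integration along segments gives
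$$(Q(w)-Q(w'))\cdot(w-w')>0\qquad(w\neq w'). \tag{7}$$
In particular, $Q$ is injective.

Suppose that $p\notin Q(\mathbb C)$. For $\varepsilon>0$, the contraction $w\mapsto(p-\Lambda(w))/(1+\varepsilon)$ has a fixed point $w_\varepsilon$, and $Q(w_\varepsilon)+\varepsilon w_\varepsilon=p$. Necessarily $|w_\varepsilon|\to\infty$ as $\varepsilon\to0$. By (7), once $|w_\varepsilon|\geq|w|$,
$$(p-Q(w))\cdot(w_\varepsilon-w)\geq\varepsilon\, w_\varepsilon\cdot(w_\varepsilon-w)\geq0.$$
Let $v$ be a limit point of $w_\varepsilon/|w_\varepsilon|$. Then $(p-Q(w))\cdot v\geq0$ for all $w$. As in Step 6, this contradicts Lemma 5. So $Q$ is a homeomorphism of $\mathbb C$.

Over $Q(\bar G)$ take the surface $\operatorname{Re}\Phi(\bar G)$. Over the interior of $Q(\tilde K_j)=2\tilde K_j-q_j$ take the midpoints of the chords of the null curve $\operatorname{Re}\Phi(\partial\tilde K_j)$. By Lemma 1, these midpoints form an analytic graph. It is time-like and ZMC because it is a translation surface of null curves.

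Formula (6) shows that the pieces join analytically. The ZMC equation holds along the joining curves by continuity. ∎

## 5. Graphs over a space-like plane

Take $\Pi=x+iy$ and put $g=\frac12\,d\Phi^t/dw$. Nullity gives $k'=g^2$. Thus the admissible maps are exactly those with
$$d\Phi=\big(2g,\ 1+g^2,\ -i(1-g^2)\big)\,dw,$$
where $g$ is holomorphic near $\bar G$ and
$$|g|<1\text{ in }G,\qquad |g|=1\text{ on }\partial G,\qquad g\,dw\text{ is real along }\partial G. \tag{8}$$

A holomorphic function $h$ on $\mathbb D$ is *close-to-convex* if $\operatorname{Re}(h'/C')>0$ for some conformal map $C$ of $\mathbb D$ onto a convex domain. We use two classical theorems.

- Close-to-convex functions are univalent (Kaplan [Ka]).
- A univalent function is close-to-convex if the complement of its image is a union of disjoint closed half-lines (Lewandowski [L]).

### Proof of Theorem B

For any data $(g,\theta)$, the function $\theta+\arg g$ is strictly increasing on each arc of $\partial\mathbb D\setminus Z_g$. Hence
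$$\{s:\ e^{is}\notin Z_g,\ \ e^{i\theta(s)}g(e^{is})\in i\mathbb R\}\quad\text{is countable.} \tag{9}$$

**Every solution arises.** Take $G$ from Proposition 6 and a Riemann map $h:\mathbb D\to G$, and regard $g$ as a function on $\mathbb D$.

The map $h^{-1}$ extends analytically to $\bar G$ and takes $\partial G$ onto a union of disjoint open arcs. Let $E$ be the rest of the circle. Then $h\to\infty$ at every point of $E$, because a finite limit point would lie in $\bar G$.

Univalent functions have finite radial limits almost everywhere, so $E$ has measure zero. By (8), $g$ is a non-constant inner function with $Z_g\subset E$. In particular, $(*)$ holds.

Each component of $\mathbb C\setminus G$ is a closed, unbounded convex set that contains no line. It is therefore a union of disjoint parallel closed half-lines. So $\operatorname{Re}(h'/C')>0$ for some convex map $C$.

For $0<r<1$, the function $s+\frac\pi2+\arg C'(re^{is})$ is increasing and gains $2\pi$ over a period. Hence $\arg C'$ is bounded. As $r\to1$, these functions converge almost everywhere to a non-decreasing $\theta$ with $\theta(s+2\pi)=\theta(s)+2\pi$.

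It follows that $\arg h'$ is bounded. For a suitable branch, the tangent angle
$$\varphi(s)=s+\tfrac\pi2+\arg h'(e^{is})$$
satisfies $|\varphi-\theta|\le\frac\pi2$ almost everywhere. By (8), $e^{i\varphi}g$ is real. By (9), $\varphi$ agrees almost everywhere with the function defined in Section 1. The Schwarz formula for $\log h'$ now gives (2).

**All data satisfying $(*)$ give solutions.** Define $C$ by (2) with $\theta$ in place of $\varphi$. Then $\operatorname{Re}(1+zC''/C')$ is the Poisson integral of the positive measure $d\theta$, so $C$ is a convex conformal map. Next, $\arg(h'/C')$ is the Poisson integral of $\varphi-\theta$. By (9) it lies in $(-\frac\pi2,\frac\pi2)$. So $h$ is univalent.

On an arc disjoint from $Z_g$ we have $\varphi+\arg g=\pi n(s)$, where
$$n(s)=\left\lfloor\frac{\theta(s)+\arg g(e^{is})}{\pi}+\frac12\right\rfloor.$$
This function is integer valued and non-decreasing, so its jumps are isolated.

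Let $d\geq0$ be the jump at $z_0\notin Z_g$. Near $z_0$ in $\mathbb D$, the function
$$izg(z)h'(z)\left(i\,\frac{z_0-z}{z_0+z}\right)^{d}$$
has no zeros. Its argument is bounded, and its boundary values equal one fixed multiple of $\pi$ almost everywhere. So its logarithm extends across the circle by reflection. Thus $g\,dh$ is meromorphic near $z_0$ and real on the circle. It has a pole of order $d$ if $d>0$, and it is regular and non-zero if $d=0$.

Let $E$ be the closed set consisting of $Z_g$ and these poles. At the poles $h\to\infty$. Together with $(*)$, this shows that $h:\bar{\mathbb D}\setminus E\to\mathbb C$ is a proper immersion.

It is also injective. Off $E$, the tangent angle $\varphi$ has negative derivative, so the boundary curve bends away from the image. Consequently, for any neighbourhood $U$ of any $z\in\bar{\mathbb D}\setminus E$, the set $h(U\cap\mathbb D)$ contains a closed half-disc centred at $h(z)$ with its centre removed. Any two such half-discs with the same centre intersect. Univalence on $\mathbb D$ therefore implies injectivity on $\bar{\mathbb D}\setminus E$.

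So $G=h(\mathbb D)$ is regular and (8) holds. Proposition 7 completes the proof. ∎

### Proof of Theorem D

Since $g\,dh$ is real, the increase of $\arg g$ on a boundary arc equals the turning of the corresponding plane curve. Denote it by $\tau_j$ for the $j$-th arc.

**(1)** If the surface extends to an entire graph, each arc between consecutive ends regularly parametrizes part of a fold. So $\tau_j\le\pi$ by Lemma 1.

Conversely, suppose that all $\tau_j\le\pi$. By (4), $\arg h'$ is bounded. The tangent angle $\varphi$ decreases by $\tau_j$ on the $j$-th arc, and jumps up by $d\pi$ at an end of multiplicity $d$.

On each arc, let $\theta$ be the midpoint of the range of $\varphi$. Then $|\varphi-\theta|<\frac\pi2$ on the open arcs. The jumps of $\theta$ are
$$d\pi-\tfrac12(\tau_j+\tau_{j+1})\geq0.$$
So $h$ has the form (2) with $Z_g=\emptyset$, and Theorem B applies. The resulting graph has one time-like component for each arc.

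**(2)** Suppose that $N<\infty$. The set $E$ in the proof of Theorem B then consists of $N$ points. By reflection, $g$ is meromorphic on the sphere minus $E$.

It takes unimodular values only on the circle. Since $\tau_j\le\pi$, it takes each of them at most once on each arc. By Picard's theorem it has no essential singularity. So $g$ is a finite Blaschke product, of degree $n-1\geq1$, say.

By the proof of Theorem B, $g\,dh$ is meromorphic on $\bar{\mathbb D}$, and it is real and zero-free on the circle. It therefore extends to a rational differential. Its $2n-2$ zeros are the zeros of $g$ and their reflections. So it has $2n$ poles counted with multiplicity, and these form the set $E$. This gives (4), and also
$$N\le2n,\qquad \sum_j\tau_j=2\pi(n-1). \tag{10}$$

**(3)** At the point $M(s,u)$ over $K_j$, the vector $\nabla f$ has scalar product $1$ with both unit vectors $\Pi\sigma_j'(s)$ and $\Pi\sigma_j'(u)$. Hence
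$$\sup_{K_j}|\nabla f|=\frac1{\cos(\tau_j/2)},\qquad\text{so}\qquad \pi-\tau_j\geq2\arcsin(1/L).$$
The $K_j$ are disjoint, so their cones of ray directions have disjoint interiors. Thus $\sum(\pi-\tau_j)\le2\pi$. This gives the bound on $N$, and (2) applies.

Suppose that $L\le\sqrt2$. Then all $\tau_j\le\frac\pi2$, and (10) gives
$$2\pi(n-1)\le N\pi/2\le n\pi.$$
Hence $n=2$, $N=4$, every $\tau_j=\frac\pi2$, and $L=\sqrt2$.

Reparametrize so that $g=z$. The ends are then the vertices of a square. A rotation of the $xy$-plane replaces $(h,g)$ by $(\lambda h,\bar\lambda g)$ with $|\lambda|=1$, so we may take the ends to be $\pm1,\pm i$. Now $dh$ is determined up to a non-zero real factor.

The surface is thus unique up to rotations, translations and maps $X\mapsto aX$. Kobayashi's solution $\log(\cosh x/\cosh y)$ has $|\nabla f|^2=\tanh^2x+\tanh^2y$, so it is this surface. ∎

## 6. Graphs over a light-like plane

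Take $e=\partial_\eta$ and $\Pi=x+i\xi$.

**Proof of Theorem C.** We first reformulate $(**)$. Near $\zeta_0\in\partial S$, the Herglotz representation gives
$$m(\zeta)=\pm\int_I\frac{d\mu(s)}{s-\zeta}+\text{a function holomorphic near }\zeta_0.$$
Here $I$ is the interval of radius $1$ about $\zeta_0$ on its boundary line. Therefore
$$\operatorname{Re}\int m\,d\zeta=\pm U(\zeta)+O(1),\qquad U(\zeta)=\int_I\log\frac1{|s-\zeta|}\,d\mu(s).$$
The potential $U$ is lower semicontinuous, and $U(\zeta)\le U(\zeta_0)$ on the perpendicular to $\partial S$ at $\zeta_0$. So
$$U(\zeta_0)=\infty\iff\Big|\operatorname{Re}\int m\,d\zeta\Big|\to\infty\ \text{ as }\zeta\to\zeta_0. \tag{11}$$

For $d\Phi=(1,m,m^2)\,d\zeta$ in the coordinates $(\xi,x,\eta)$, we have
$$2\,dh=(m+i)\,d\zeta,\qquad 2\,dk=(m-i)\,d\zeta. \tag{12}$$
Thus $|dk|<|dh|$ exactly when $\operatorname{Im}m>0$.

**Sufficiency.** Assume $(**)$. Logarithmic potentials are finite almost everywhere on a line, so $\operatorname{supp}\mu$ has measure zero. Across the rest of $\partial S$, the function $m$ extends holomorphically with real boundary values.

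Since $S$ is convex and $\operatorname{Im}(2h')\geq1$, we have
$$|h(\zeta)-h(\zeta')|\geq\tfrac12|\zeta-\zeta'|\qquad\text{on }\bar S\setminus\operatorname{supp}\mu.$$
By (11) and (12), $h\to\infty$ at each point of $\operatorname{supp}\mu$. So $h$ is a proper embedding of $\bar S\setminus\operatorname{supp}\mu$. Hence $\Phi\circ h^{-1}$ is admissible, and Proposition 7 applies.

**Necessity.** Take $\Phi$ from Proposition 6 and put $\zeta=\Phi^\xi$. In $G$ we have $d\zeta\neq0$, because $\xi$ is a coordinate. The same holds on $\partial G$, because a null vector annihilated by $d\xi$ is parallel to $e$. So $d\Phi=(1,m,m^2)\,d\zeta$, where $\operatorname{Im}m>0$ in $G$ and $m$ is real on $\partial G$. It remains to find the image of $\zeta$ and to prove $(**)$.

Let $\psi$ be the map from Step 3 of Proposition 6. The continuous form $\psi\cdot dp$ is closed on $\Omega$, since its differential is $\operatorname{Re}(d\bar h\wedge dh-dk\wedge d\bar k)=0$. It is also closed inside each $K_j$. By Green's theorem it is exact on the plane.

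So $\psi=\nabla u$ for a $C^1$ function $u$, which is convex because $\psi$ is monotone. From $\psi=i\Pi\operatorname{Im}\Phi$ we get
$$\zeta=\xi-iu_x\qquad\text{on }\bar\Omega.$$
For a convex function on the plane, the limits $a_\pm=\lim_{x\to\pm\infty}u_x(x,\xi)\in[-\infty,\infty]$ do not depend on $\xi$.

No $\partial K_j$ has a horizontal tangent. By Rolle's theorem, a horizontal line that meets $K_j$ therefore meets it in a closed half-line. On this half-line $u_x$ is constant, so it equals $a_+$ or $a_-$.

Since the $K_j$ are disjoint, each horizontal line meets $\Omega$ in a non-empty open interval. On this interval $u_x$ increases strictly from $a_-$ to $a_+$. So $\zeta$ maps $\Omega$ biholomorphically onto
$$S=\{-a_+<\operatorname{Im}\zeta<-a_-\}.$$
It maps $\partial\Omega$ onto a non-empty open subset of $\partial S$, across which $m$ extends with real boundary values. In particular, $S$ is a strip or a half-plane.

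A point $\zeta_0\in\operatorname{supp}\mu$ is therefore not in $\zeta(\bar\Omega)$. As $\zeta\to\zeta_0$, the corresponding point of $\Omega$ leaves every compact subset of the plane, while $\xi$ stays bounded. So $|x|\to\infty$, and (11) gives $(**)$. ∎

The same data give explicit solutions of (1).

**Corollary 8.** *If $(S,m)$ satisfies $(**)$, then*
$$(\xi,x,\eta)=\operatorname{Re}\int(1/m,\ 1,\ m)\,d\zeta$$
*parametrizes the space-like part of an entire solution of (1) of mixed type.*

*Proof.* Take $\Pi=y+ix$. Then (12) holds with $m_1=\frac12(m-1/m)$ in place of $m$, and $\operatorname{Im}m_1>0$.

The boundary measure $\mu_1$ of $m_1$ dominates $\mu/2$. Outside $\operatorname{supp}\mu$, it consists of isolated atoms at the zeros of $m$. So $\mu_1$ satisfies $(**)$. Also, $d\Phi$ is holomorphic and real along $\partial S\setminus\operatorname{supp}\mu_1$. The sufficiency argument above now applies unchanged. ∎

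**Examples.** Condition $(**)$ is automatic if $m$ is meromorphic across $\partial S$, since $\mu$ then consists of isolated atoms. On the upper half-plane, take
$$m=i\,\frac{1+b(e^{i\zeta})}{1-b(e^{i\zeta})},$$
where $b$ is any non-constant finite Blaschke product. This gives periodic entire graphs of both types S and L.

By Evans' theorem [R, §5.5], every non-empty compact set $E\subset\mathbb R$ of logarithmic capacity zero carries a probability measure $\mu$ whose potential is infinite on $E$. Take $E$ to be a Cantor set of capacity zero and $m=\int d\mu(s)/(s-\zeta)$. This gives real analytic entire graphs of both types for which $\bar\Omega$ has uncountably many ends.
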